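# Sobolev maps into homogeneous spaces: a sharp form of the Cartan–Blaom theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaom characterised smooth maps into a homogeneous space $G/H$ by generalized Maurer–Cartan forms. He proved that the primitive is unique up to symmetry when the form is maximal and $H$ is weakly connected. We extend the characterisation to forms of class $L^p$, for every $p>2$, every Lie group and every dimension. We classify primitives without weak connectedness, and generically without maximality. At $p=2$ we find an algebraic obstruction, which is the only one for compact homogeneous spaces and for Lie groups. In particular, Cartan's theorem holds for $L^2$ forms with values in the Lie algebra of a connected group if and only if that group has polynomial growth.

## 1. Introduction

Throughout, $\Sigma$ is a connected manifold of dimension $n\ge1$, and $G$ is a Lie group with identity component $G^\circ$ and Lie algebra $\mathfrak g$. Manifolds are second countable. Measurable maps that agree almost everywhere are identified.

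### 1.1 Previous results

Cartan's theorem says that a smooth flat $\mathfrak g$-valued one-form on a simply connected manifold equals $df\,f^{-1}$ for some map $f$ into $G$. Blaom extended it to homogeneous spaces.

**Blaom's theorem** [2, Theorem 3.14]. *Let $M=G/H$, and let $\omega\colon A\to\mathfrak g$ be a smooth generalized Maurer–Cartan form over $\Sigma$. Then the Lie algebroid $A$ is integrable, and $\omega$ has a primitive $\Sigma\to M$ if and only if its monodromy is constant for some choice of base points. If $\omega$ is maximal and $H$ is weakly connected, meaning $N_G(H)=N_G(H^\circ)$, then the primitive is unique up to symmetry.*

The sequel [3] uses the same hypotheses. For non-smooth forms, the best results we know concern the case $M=G$.

* For **compact** $G$, Auckly and Kapitanski [1, Lemma 3] proved Cartan's theorem for $L^2$ forms in every dimension, and defined the holonomy of such forms. Litzinger [8] and Li–Su [7] treat $SO(m)$ by gauge-theoretic methods, with applications to isometric immersions.
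* For $G=GL_m(\mathbb R)$, Mardare [9, 10] proved it for $L^p$ forms with **$p>n$**.

### 1.2 Definitions

We use the bracket for which $\mathrm{Ad}_{\exp\xi}=e^{\mathrm{ad}\,\xi}$, which is the negative of the bracket in [2]. Fix an inner product on $\mathfrak g$. For a point $m$ of a $G$-manifold, write $\xi\cdot m=\frac d{dt}\big|_0\exp(t\xi)m$, and write $G_m$ and $\mathfrak g_m$ for the isotropy group and algebra.

Let $\alpha$ be a $\mathfrak g$-valued one-form on $\Sigma$ of class $L^1_{\rm loc}$. A measurable map $u$ from $\Sigma$ to a $G^\circ$-manifold $X$ is **$\alpha$-parallel** if $du=\alpha\cdot u$ weakly, that is,
$$d(\varphi\circ u)=d\varphi(\alpha\cdot u)\quad\text{in distributions, for all }\varphi\in C_c^\infty(X).$$

For $M=G/H$, let $W^{1,p}_G(\Sigma,M)$ be the set of maps that are parallel for some $\alpha\in L^p_{\rm loc}$. If $M$ is compact, this is the usual $W^{1,p}_{\rm loc}(\Sigma,M)$. If $M=G$, it consists of the maps that are absolutely continuous on almost every coordinate line and have $df\,f^{-1}\in L^p_{\rm loc}$ (Lemma 2.1). An intrinsic definition is needed when $p<n$: for $G=\mathbb R_{>0}$ and small $\epsilon$, the map $\exp(|x|^{-\epsilon})$ has logarithmic derivative in $L^p_{\rm loc}$ but is not locally integrable.

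**Definition.** Let $p\ge2$. A **Maurer–Cartan form of class $L^p$** is a pair $\omega=(\mathfrak k_\bullet,\alpha)$ with the following properties.

* $\alpha$ is a $\mathfrak g$-valued one-form of class $L^p_{\rm loc}$.
* $x\mapsto\mathfrak k_x$ is an $\alpha$-parallel map into a Grassmannian of $\mathfrak g$, for the adjoint action, and its values are subalgebras.
* In coordinates and in distributions,
$$\partial_i(Q\alpha_j)-\partial_j(Q\alpha_i)=(\partial_iQ)\alpha_j-(\partial_jQ)\alpha_i+Q[\alpha_i,\alpha_j],\tag{MC}$$
where $Q(x)$ is the orthogonal projection onto $\mathfrak k_x^\perp$.

We identify $(\mathfrak k_\bullet,\alpha)$ with $(\mathfrak k_\bullet,\alpha')$ if $\alpha-\alpha'$ takes values in $\mathfrak k_\bullet$.

The Grassmannian is compact, so $Q\in W^{1,p}_{\rm loc}\cap L^\infty$ and (MC) makes sense. For smooth data it says that the curvature $\partial_i\alpha_j-\partial_j\alpha_i-[\alpha_i,\alpha_j]$ lies in $\mathfrak k_\bullet$. Section 2.3 shows that Blaom's forms give smooth examples.

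The following terminology extends that of [2].

* A **principal primitive** of $\omega$ is an $\alpha$-parallel map $f\colon\Sigma\to M$ with $\mathfrak k_x\subset\mathfrak g_{f(x)}$ almost everywhere. A **primitive** is a translate $lf$ of a principal primitive, with $l\in G$.
* $\omega$ is **maximal** if the $\mathfrak k_x$ are isotropy algebras of $M=G/H$.
* A **symmetry** of $M$ is a map $m\mapsto l\,w(m)$, where $l\in G$ and $w$ is a $G$-equivariant diffeomorphism. This restates [2, Definition 3.1].
* The **gauge transform** of $\omega$ by $\gamma\in C^\infty(\Sigma,G)$ is $\omega^\gamma=(\mathrm{Ad}_\gamma\mathfrak k_\bullet,\ \mathrm{Ad}_\gamma\alpha+d\gamma\,\gamma^{-1})$.

By (P3) below, almost all the $\mathfrak k_x$ are $G^\circ$-conjugate to a single subalgebra $\mathfrak k$. Let $K$ be the closure of the connected subgroup with Lie algebra $\mathfrak k$, and put
$$N=\{g\in G^\circ:\mathrm{Ad}_g\mathfrak k=\mathfrak k\},\qquad \Lambda=N/K .$$
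A **frame** is an $\alpha$-parallel map $u$ into $G^\circ/K$ with $\mathrm{Ad}_{u(x)}\mathfrak k=\mathfrak k_x$. The group $\Lambda$ acts on frames on the right.

A Lie group, connected or not, is of **type R** if all eigenvalues of all its operators $\mathrm{Ad}_g$ have modulus one. For connected groups this is equivalent to polynomial volume growth [5, 6]. We call $\omega$ **admissible** if one of the following holds:

1. $p>2$;
2. $p=2$ and $\Lambda$ is discrete;
3. $p=2$, $G^\circ/N$ is compact, and $\Lambda$ is of type R.

Every smooth form is admissible. So is every $L^2$ form when $G$ is compact, and every maximal $L^2$ form for Euclidean, hyperbolic or affine space of dimension at least two.

### 1.3 Results

**Theorem A (characterisation).**

1. *Let $\omega$ be admissible. On the universal cover of $\Sigma$ there is a frame $u$, unique up to the action of $\Lambda$. It satisfies $u(x\cdot c)=u(x)\rho(c)$ for a homomorphism $\rho\colon\pi_1(\Sigma)\to\Lambda$. Let $\Gamma\subset N$ be the preimage of $\rho(\pi_1(\Sigma))$. For every $G$-manifold $M$, the map*
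$$m\longmapsto f_m:=u\cdot m$$
*is a bijection from the fixed-point set $M^\Gamma$ onto the set of principal primitives $\Sigma\to M$.*
2. *Conversely, for $p\ge2$, every $f\in W^{1,p}_G(\Sigma,G/H)$ is a principal primitive of exactly one maximal Maurer–Cartan form $\delta f$ of class $L^p$.*

**Theorem B (primitives up to symmetry).** *Let $\omega$ be admissible and $M=G/H$. Let $\mathcal C$ be the set of conjugates of $H$ that contain $\Gamma$, and let $\mathcal P(\omega)$ be the set of primitives modulo symmetries.*

1. *The rule $G_m\mapsto[f_m]$ defines a surjection $\Phi_\omega\colon\mathcal C\to\mathcal P(\omega)$. So a primitive exists if and only if $\mathcal C\neq\emptyset$, and it is unique up to symmetry if $\mathcal C$ has one element.*
2. *If $\omega$ is maximal, then $Z=\{l\in G:\omega^l=\omega\}$ acts on $\mathcal C$, and $\Phi_\omega$ induces a bijection $Z\backslash\mathcal C\cong\mathcal P(\omega)$.*
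3. *Suppose $G$ is connected. Gauge transformations do not change $\mathcal C$, and $\Phi_{\omega^\gamma}$ is bijective for a residual, hence dense, set of $\gamma\in C^\infty(\Sigma,G)$ in the compact-open $C^\infty$ topology.*

It follows that, for connected $G$, weak connectedness is necessary as well as sufficient for Blaom's uniqueness statement, over every $\Sigma$ (Corollary 5.2).

**Theorem C (sharpness).** *Let $\Sigma=\mathbb R^n$ with $n\ge2$, let $M=G/H$, and take $\mathfrak k=\mathfrak h$, the Lie algebra of $H$.*

1. *If $\Lambda$ is not of type R, some maximal form of class $L^2$ has no primitive. Hence, if $G^\circ/N$ is compact (for example if $M$ is compact or $H$ is discrete), every maximal $L^2$ form has a primitive if and only if $\Lambda$ is of type R.*
2. *Compactness of $G^\circ/N$ cannot be omitted from this equivalence, even for nilpotent $G$.*
3. *Let $1\le p\le\infty$. Consider the assertion that every distributionally flat $\alpha\in L^p_{\rm loc}$ with $[\alpha_i,\alpha_j]\in L^1_{\rm loc}$ has an $\alpha$-parallel map $\mathbb R^n\to G$. It holds exactly in the following ranges:*

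| $G^\circ$ | range of $p$ |
|---|---|
| abelian | $p\ge1$ |
| nonabelian, of type R | $p\ge2$ |
| not of type R | $p>2$ |

**What is new.** Theorem A lowers the regularity in Blaom's theorem from $C^\infty$ to $L^p$. Theorem B describes the primitives when his two uniqueness hypotheses fail. Even for $M=G$, we improve Mardare's range $p>n$ to the optimal $p>2$, and we extend the Auckly–Kapitanski theorem from compact groups to the exact class of groups for which it is true.

One endpoint case is not classified here: $p=2$ with $G^\circ/N$ noncompact and $\Lambda$ nondiscrete of type R.

**Method.** We show that the holonomy around a rectangle of size $t$ is, on average, within $o(t^2)$ of the appropriate conjugate of $K$. The holonomy around a large rectangle is a product of conjugates of such small holonomies. For $p>2$ a chaining argument bounds the conjugating elements. For $p=2$ they need not be bounded, and we instead descend through normal subgroups of $\Lambda$ with quotients on which conjugation is isometric.

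## 2. Preliminaries

### 2.1 Parallel maps

Give $G^\circ$ the right-invariant Riemannian metric, which is complete, and write $|g|=d(e,g)$. Then
$$|gg'|\le|g|+|g'|,\qquad |aga^{-1}|\le\|\mathrm{Ad}_a\|\,|g| .$$
If $\alpha$ is integrable along a path $c\colon[0,1]\to\Sigma$, the equation $\dot g\,g^{-1}=\alpha(\dot c)$, $g(0)=e$, has a unique absolutely continuous solution. The **transport** $T_c=g(1)$ satisfies $|T_c|\le\int|\alpha(\dot c)|$. The transport along $c$ followed by $c'$ is $T_{c'}T_c$. Transport depends continuously on $\alpha(\dot c)\in L^1$, so it is measurable in the families of paths used below.

**Lemma 2.1.** *On a coordinate cube, $u$ is $\alpha$-parallel if and only if, for each $i$ and on almost every line in direction $i$, it agrees almost everywhere with a locally absolutely continuous solution of $\dot u=\alpha_i\cdot u$.*

*Proof.* Sufficiency follows by integrating by parts on lines.

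For necessity, choose countably many $\varphi_a\in C_c^\infty(X)$ that include local coordinates near every point and separate the points of $X^+=X\cup\{\infty\}$. They embed the compact space $X^+$ in $\mathbb R^{\mathbb N}$. On almost every line, $\alpha_i$ is locally integrable, and each $\varphi_a\circ u$ has a locally absolutely continuous representative with derivative $d\varphi_a(\alpha_i\cdot u)$.

Thus $u$ agrees almost everywhere on the line with a continuous curve in $X^+$, which solves the differential equation on the nonempty open set where it lies in $X$. Solutions have the form $g(t)m$ with $g(t)$ a transport, so they cannot tend to $\infty$ at an interior point of the line. The open set is therefore the whole line. ∎

We use three consequences.

* **(P1)** Pairs of parallel maps are parallel, as are their images under smooth equivariant maps. If $u$ is $\alpha$-parallel and $\gamma$ is smooth, then $\gamma u$ is parallel for $\mathrm{Ad}_\gamma\alpha+d\gamma\,\gamma^{-1}$.
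* **(P2)** Fix a polygonal path $c$ from $0$ to $z$ with edges parallel to the axes. Then $u(x+z)=T_{x+c}\,u(x)$ for almost every $x$ such that $x+c$ lies in the cube.
* **(P3)** On a connected open set, a parallel map takes its values almost everywhere in a single $G^\circ$-orbit.

On a cube, (P3) follows from (P2) and Fubini's theorem. The general case follows by connectedness.

### 2.2 Invariance of the equation

For $\lambda\in(W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc})(\Sigma,\mathfrak g^*)$, define a distributional two-form by
$$F(\lambda,\alpha)_{ij}=\partial_i(\lambda\alpha_j)-\partial_j(\lambda\alpha_i)-(\partial_i\lambda)\alpha_j+(\partial_j\lambda)\alpha_i-\lambda[\alpha_i,\alpha_j].$$
For smooth data this is $\lambda$ applied to the curvature. It is continuous when $\alpha$ converges in $L^2_{\rm loc}$ and $\lambda$ converges both in $W^{1,2}_{\rm loc}$ and locally boundedly almost everywhere.

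If $F(\lambda,\alpha)=0$, then $F(\psi\lambda,\alpha)=0$ for smooth scalar $\psi$. By mollification the same holds for $\psi\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$. Any $\lambda$ annihilating $\mathfrak k_\bullet$ equals $\lambda Q$, a combination of the rows of $Q$ with such coefficients. Hence (MC) is equivalent to
$$F(\lambda,\alpha)=0\quad\text{for all such }\lambda\text{ annihilating }\mathfrak k_\bullet .$$
In particular, (MC) is independent of the inner product. Also $F(\lambda,\mathrm{Ad}_\gamma\alpha+d\gamma\,\gamma^{-1})=F(\lambda\,\mathrm{Ad}_\gamma,\alpha)$, first for smooth data and then by mollification. So $\omega^\gamma$ is again a Maurer–Cartan form.

Finally, parallelism of $\mathfrak k_\bullet$ gives $(\partial_iQ)\eta=-Q[\alpha_i,\eta]$ for $\eta\in\mathfrak k_x$. Since $\mathfrak k_x$ is a subalgebra, adding a $\mathfrak k_\bullet$-valued form to $\alpha$ changes neither side of (MC). It also leaves $\alpha\cdot\mathfrak k_\bullet$ unchanged, and likewise $\alpha\cdot u$ when $u$ is a frame or a principal primitive. This justifies the identification in the definition.

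### 2.3 Comparison with Blaom's forms

Let $A$ be a transitive Lie algebroid with anchor $\#$ and $A^\circ=\ker\#$. With our bracket, a Lie algebroid morphism $\omega\colon A\to\mathfrak g$ in the sense of [2] satisfies
$$\omega[X,Y]=(\#X)(\omega Y)-(\#Y)(\omega X)-[\omega X,\omega Y].$$
Choose a splitting $s\colon T\Sigma\to A$ of the anchor, and put $\alpha=\omega\circ s$ and $\mathfrak k_x=\omega(A_x^\circ)$.

* Taking $X,Y$ in $A^\circ$ shows that $\mathfrak k_x$ is a subalgebra.
* Taking $X=s(v)$ and $Y$ in $A^\circ$ shows that $\omega|_{A^\circ}$ intertwines the connections $\nabla_v=[s(v),\cdot]$ and $d-\mathrm{ad}\,\alpha$. So it has constant rank, and $\mathfrak k_\bullet$ is parallel.
* Taking $X=s(\partial_i)$ and $Y=s(\partial_j)$ gives (MC).

A principal primitive in [2] is a smooth map with $df(\#a)=\omega(a)\cdot f$ for all $a\in A$. This agrees with our definition, because parallel maps of a smooth $\alpha$ are smooth by (P2).

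Take $\mathfrak k=\mathfrak k_{x_0}$, and normalise the frame to equal $eK$ at a lift of $x_0$. Then $\Gamma$ is generated by $K$ and the transports around loops at $x_0$. Thus $m_0\in M^\Gamma$ is Blaom's condition that $\mathfrak k_{x_0}\subset\mathfrak g_{m_0}$ and that the monodromy at $(x_0,m_0)$ is constant.

*Remarks.* (a) The integrability assertion of Blaom's theorem has a short proof. His axiom M2 says that $\omega|_{A^\circ}$ is injective at one point, and so it is injective everywhere. Then $(\#,\omega)$ embeds $A$ in the Lie algebroid of the groupoid $\Sigma\times G\times\Sigma$. Subalgebroids of integrable algebroids are integrable [11, Proposition 3.4].

(b) Constancy of the monodromy depends on $m_0$, contrary to a parenthetical claim in [2, Theorem 1.5]. Take $\Sigma=\mathbb R/\mathbb Z$, $G=SE(2)$, $M=\mathbb R^2$, $\mathfrak k=0$ and $\alpha=\xi\,dt$, where $\exp\xi$ is a half-turn. Then $M^\Gamma$ is a single point. By Theorem B, this non-maximal form has a unique primitive up to symmetry.

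## 3. Holonomy around rectangles

Work in an open coordinate cube $I$, and fix two coordinate directions, labelled $1$ and $2$. For $h\in\mathbb R^2$, let $R(x,h)$ be the rectangle with successive vertices
$$x,\quad x+h_1e_1,\quad x+h_1e_1+h_2e_2,\quad x+h_2e_2 .$$
Let $\mathrm{hol}(x,h)$ be the transport around its boundary in this order. We consider only rectangles contained in $I$.

For a closed normal subgroup $S$ of $N$, put $S_x=gSg^{-1}$, where $g\in G^\circ$ and $\mathrm{Ad}_g\mathfrak k=\mathfrak k_x$. This does not depend on $g$. By (P2), for almost every $x$, transport along $x+c$ conjugates $S_x$ to $S_{x+z}$, and $\mathrm{hol}(x,h)\in N_x$.

**Proposition 3.1.** *If $\omega$ is admissible, then for every $h$ we have $\mathrm{hol}(x,h)\in K_x$ for almost every $x$.*

The proof occupies this section. Define the defect
$$\Delta(x,h)=\min\{1,\ d(\mathrm{hol}(x,h),K_x)\}.$$

### 3.1 Small rectangles

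**Lemma 3.2.** *For any Maurer–Cartan form of class $L^2$, any $h$ and any compact $E\subset I$,*
$$\int_E\Delta(x,th)\,dx=o(t^2)\qquad(t\downarrow0).$$

*Proof.* Let $c\colon[0,1]\to\mathbb R^n$ parametrise the boundary of $R(0,h)$ piecewise linearly. For a one-form $\beta\in L^2_{\rm loc}$ put
$$\beta^t(x,s)=\beta_{x+tc(s)}(\dot c(s)).$$
Translations are continuous in $L^2$, so $\beta^t\to\beta^0$ in $L^2(E\times[0,1])$. In particular, $\ell_t(x)=\int_0^1|\alpha^t(x,s)|\,ds$ converges in $L^2(E)$.

In exponential coordinates, the equation $\dot g g^{-1}=a$ reads $\dot Y=a-\frac12[Y,a]+O(|Y|^2|a|)$. Iterating once gives the first two terms of the Magnus expansion. Thus, when $t\ell_t(x)$ is below a constant depending only on $G$ and its metric,
$$\mathrm{hol}(x,th)=\exp\big(Y_t+O(t^3\ell_t^3)\big),\qquad
Y_t=t\int_0^1\alpha^t\,ds+\frac{t^2}2\iint_{s'<s}[\alpha^t(s),\alpha^t(s')] .$$
For small $Y$, the point $\exp(Y-Q(x)Y)$ lies in $K_x$ and is within $C|Q(x)Y|$ of $\exp Y$. Since $\Delta\le1$, we obtain, whatever the size of $t\ell_t$,
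$$\Delta(x,th)\le C|Q(x)Y_t(x)|+Ct^2\ell_t^2\min\{1,t\ell_t\}.$$
The last term has integral $o(t^2)$. Indeed $\ell_t^2$ converges in $L^1(E)$, while the bounded factor $\min\{1,t\ell_t\}$ tends to zero in measure.

For the first term, use $Q(x+tc(s))-Q(x)=t\int_0^s(dQ)^t\,ds'$, which holds for almost every $(x,s)$. It gives
$$t^{-2}Q(x)Y_t=\frac1t\int_0^1(Q\alpha)^t\,ds-\iint_{s'<s}(dQ)^t(s')\,\alpha^t(s)+\frac12Q(x)\iint_{s'<s}[\alpha^t(s),\alpha^t(s')].$$
We compute the limits of these three terms in $L^1(E)$.

By (MC), $d(Q\alpha)\in L^1_{\rm loc}$. Mollification shows that Stokes' formula holds for $Q\alpha$ on almost every translate of a given rectangle. So the first term is $h_1h_2$ times the mean of $d(Q\alpha)_{12}$ over $R(x,th)$, and it tends to
$$h_1h_2\big(\partial_1(Q\alpha_2)-\partial_2(Q\alpha_1)\big).$$

The two double integrals are bounded bilinear expressions in factors that converge in $L^2$. Since $\oint c_1\,dc_2=-\oint c_2\,dc_1=h_1h_2$ and $\oint c_i\,dc_i=0$, the second and third terms tend to
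$$-h_1h_2\big((\partial_1Q)\alpha_2-(\partial_2Q)\alpha_1\big)\qquad\text{and}\qquad-h_1h_2\,Q[\alpha_1,\alpha_2].$$
By (MC), the three limits add up to zero. ∎

### 3.2 Subdivision

Fix $h$. The level-$j$ grid divides $R(x,h)$ into $4^j$ rectangles $R(x+z,2^{-j}h)$, where $z$ runs over a finite set $Z_j$ independent of $x$. Put
$$\sigma_j(x)=\sum_{z\in Z_j}\Delta(x+z,2^{-j}h).$$
Let $E$ be a compact set of corners $x$, and let $E'=\bigcup_{x\in E}R(x,h)\subset I$. By Lemma 3.2,
$$\int_E\sigma_j\le4^j\int_{E'}\Delta(y,2^{-j}h)\,dy\longrightarrow0 .$$
Fatou's lemma gives
$$\liminf_{j\to\infty}\sigma_j(x)=0\quad\text{for almost every }x.\tag{3.1}$$

There are countably many grid edges. We may therefore discard a null set of $x$ so that (P2) holds for $\mathfrak k_\bullet$ along all of them.

Next we use a discrete nonabelian Stokes formula. Encode monotone paths across the level-one grid by words in the directions $1,2$. The sequence
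$$1122\to1212\to2112\to2121\to2211$$
crosses each of the four subrectangles once. Suppose a step changes a path $P$ to $P'$ after a common initial segment with transport $\tau$. Then $T_{P'}^{-1}T_P=\tau^{-1}\,\mathrm{hol}\,\tau$, where $\mathrm{hol}$ is the holonomy of the crossed subrectangle. Each initial segment has at most two edges.

Multiplying the four identities and iterating, we obtain, in a suitable order,
$$\mathrm{hol}(x,h)=\prod_{z\in Z_j}\tau_z^{-1}\,\mathrm{hol}(x+z,2^{-j}h)\,\tau_z .\tag{3.2}$$
Here $\tau_z$ is the transport along a path from $x$ to $x+z$ that uses **at most two edges from each of the levels $1,\dots,j$**.

When $\sigma_j(x)<1$, choose nearest points $\kappa_z\in K_{x+z}$ and write
$$\mathrm{hol}(x+z,2^{-j}h)=\varepsilon_z\kappa_z,\qquad\varepsilon_z\in N_{x+z},\qquad\sum_z|\varepsilon_z|=\sigma_j(x).$$
Since $K_x$ is normal in $N_x$, formula (3.2) gives
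$$\mathrm{hol}(x,h)\in\Big(\prod_z\tau_z^{-1}\varepsilon_z\tau_z\Big)K_x .\tag{3.3}$$

### 3.3 The case $p>2$

We may assume $p<\infty$. The argument is Kolmogorov's chaining. Let $\mu_j(x)$ be the maximum of $\int|\alpha|$ over the edges of the level-$j$ grid. There are $O(4^j)$ edges, each of length $O(2^{-j})$. Bounding the maximum by a sum and using Hölder's inequality, we get
$$\int_E\mu_j^p\le C\,4^j\,2^{-jp}\int_{E'}|\alpha|^p .$$
Since $p>2$, the series $\sum_j\|\mu_j\|_{L^p(E)}$ converges. Hence $\sum_j\mu_j(x)<\infty$ almost everywhere.

For such $x$, all the $\tau_z$ at all levels lie in the compact ball of radius $2\sum_j\mu_j(x)$. So $\|\mathrm{Ad}_{\tau_z^{-1}}\|\le C(x)$, and (3.3) gives
$$d(\mathrm{hol}(x,h),K_x)\le C(x)\,\sigma_j(x)$$
whenever $\sigma_j(x)<1$. By (3.1) this distance is zero, and $K_x$ is closed.

### 3.4 The case of discrete $\Lambda$

There is a $\delta>0$ such that every $\varepsilon$ with $|\varepsilon|<\delta$ equals $\exp Y$, where $\mathrm{ad}\,Y=\log\mathrm{Ad}_\varepsilon$ is a convergent power series in $\mathrm{Ad}_\varepsilon-1$. Then $\mathrm{ad}\,Y$ preserves every subspace that $\mathrm{Ad}_\varepsilon$ preserves.

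So if $\varepsilon\in N_y$ and $|\varepsilon|<\delta$, then $\varepsilon\in N_y^\circ$. Since $\Lambda$ is discrete, $N_y^\circ=K_y$. By (3.1) we may choose $j$ with $\sigma_j(x)<\min\{1,\delta\}$. Then (3.3) gives $\mathrm{hol}(x,h)\in K_x$.

### 3.5 The type R case

The next lemma uses Burnside's trace argument, familiar from the theory of distal linear groups [4].

**Lemma 3.3.** *Let $\Lambda$ be of type R, and let $D\ne\{e\}$ be a connected closed normal subgroup. There is a closed subgroup $D'\subsetneq D$, normal in $\Lambda$, such that $D/D'$ has a left-invariant Riemannian metric preserved by conjugation by $\Lambda$.*

*Proof.* First let a group $B\subset GL(V)$ act irreducibly on a finite-dimensional space over $\mathbb Q$ or $\mathbb R$, with all complex eigenvalues of modulus one. We claim that $B$ is bounded.

Let $\mathcal A$ be the algebra spanned by $B$. The kernel of the form $\mathrm{tr}(ab)$ on $\mathcal A$ is an ideal whose elements satisfy $\mathrm{tr}(a^r)=0$ for all $r\ge1$. It is therefore a nil ideal, hence nilpotent, and it vanishes by irreducibility. Choose a basis $b_i\in B$ of $\mathcal A$. The functions $\mathrm{tr}(\,\cdot\,b_i)$ are linear coordinates on $\mathcal A$, and they are bounded by $\dim V$ on $B$. This proves the claim.

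A bounded linear group preserves an inner product. So it suffices to find $D'$ such that the $\Lambda$-module $\mathrm{Lie}(D/D')$ is either a direct sum of irreducible real modules or the real extension of an irreducible rational module.

If $D$ is not solvable, let $D'$ be its radical. Invariant subspaces of the semisimple algebra $\mathrm{Lie}(D/D')$ are ideals, and the Killing form gives them invariant complements.

If $D$ is solvable, then $D/\overline{[D,D]}$ is a nontrivial group $\mathbb T^a\times\mathbb R^b$. If $b>0$, divide by the characteristic subgroup $\mathbb T^a$ and then by a maximal proper invariant subspace. If $b=0$, divide by a maximal proper invariant subtorus. In that case the lattice of the quotient torus spans an irreducible rational module. ∎

Now assume that $G^\circ/N$ is compact and $\Lambda$ is of type R. Call a closed normal subgroup $S$ of $N$ containing $K$ **absorbing** if, for every $h$, we have $\mathrm{hol}(x,h)\in S_x$ for almost every $x$. The group $N$ is absorbing.

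**Lemma 3.4.** *Let $S$ be absorbing, and let $S'$ be a closed normal subgroup of $N$ with $K\subset S'\subset S$. Suppose that $\nu\colon S\to[0,\infty)$ is subadditive, is invariant under conjugation by $N$, vanishes exactly on $S'$, and satisfies $\nu(s)\le C|s|$ for $s$ near $e$. Then $S'$ is absorbing.*

*Proof.* Choose a compact set $B_0$ with $G^\circ=B_0N$, and fix $h$. For almost every $x$, the holonomies of all the grid rectangles lie in the corresponding groups $S_{x+z}$. Hence $\varepsilon_z\in S_{x+z}$.

Choose $g\in G^\circ$ with $\mathfrak k_x=\mathrm{Ad}_g\mathfrak k$, and write $\tau_zg=b_zq_z$ with $b_z\in B_0$ and $q_z\in N$. Then $S_{x+z}=b_zSb_z^{-1}$. So $s_z=b_z^{-1}\varepsilon_zb_z$ lies in $S$, and $|s_z|\le C|\varepsilon_z|$ by compactness of $B_0$. Formula (3.3) becomes
$$g^{-1}\mathrm{hol}(x,h)\,g\in\Big(\prod_zq_z^{-1}s_zq_z\Big)K .$$
Whenever $\sigma_j(x)$ is small enough, it follows that
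$$\nu\big(g^{-1}\mathrm{hol}(x,h)\,g\big)\le\sum_z\nu(s_z)\le C\sigma_j(x).$$
By (3.1) the left side is zero. ∎

Choose an absorbing $S$ of least dimension. Apply Lemma 3.4 with $\nu=0$ on $S^\circ$ and $\nu=1$ elsewhere. This shows that $S^\circ$ is absorbing, so we may assume that $S$ is connected.

Suppose $S\neq K$, and apply Lemma 3.3 to $D=S/K$. Let $S'$ be the preimage of $D'$, and let $\nu$ be the distance from the identity in $S/S'=D/D'$. By Lemma 3.4, $S'$ is absorbing. It is a proper closed subgroup of the connected group $S$, so it has smaller dimension. This is a contradiction.

Hence $K$ is absorbing, and Proposition 3.1 is proved. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *An admissible form has a frame on every coordinate cube $I$.*

*Proof.* For $x,y\in I$ and an ordering $\pi$ of the coordinates, let $T_\pi(x,y)$ be the transport along the path from $x$ to $y$ that changes the coordinates one at a time in that order.

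If $\pi$ and $\pi'$ differ by an adjacent transposition, then
$$T_{\pi'}^{-1}T_\pi=\tau^{-1}\,\mathrm{hol}(z,h)\,\tau .$$
Here $R(z,h)$ is the rectangle between the two paths, and $\tau$ is the transport along their common initial segment. The map $(x,y)\mapsto(z,h)$ is linear and surjective. So Proposition 3.1, (P2) and Fubini's theorem show that for almost every $(x,y)$, and for all orderings $\pi,\pi'$,
$$T_{\pi'}(x,y)^{-1}T_\pi(x,y)\in K_x,\qquad\mathfrak k_y=\mathrm{Ad}_{T_\pi(x,y)}\mathfrak k_x .$$

Fix an $x$ for which this holds for almost every $y$, and for which $\mathfrak k_x=\mathrm{Ad}_g\mathfrak k$ with $g\in G^\circ$. Put
$$u(y)=T_\pi(x,y)\,gK .$$
Almost everywhere this is independent of $\pi$ and satisfies $\mathrm{Ad}_{u(y)}\mathfrak k=\mathfrak k_y$. If $\pi$ ends with direction $i$, the formula solves $\partial_iu=\alpha_i\cdot u$ on almost every line in that direction. By Lemma 2.1, $u$ is parallel. ∎

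**Lemma 4.2.** *Let $u$ be a frame on a connected open set. The principal primitives on that set are the maps $u\cdot m$ with $m\in M^K$, and the frames are the maps $u\lambda$ with $\lambda\in\Lambda$. The elements $m$ and $\lambda$ are unique.*

*Proof.* By (P1), these maps are principal primitives and frames respectively.

Let $f$ be a principal primitive. By (P3), the pair $(u,f)$ lies almost everywhere in the $G^\circ$-orbit of one point, which we may take to be $(eK,m)$. So for almost every $x$ there is a $g$ with $u(x)=gK$ and $f(x)=gm$. The inclusion $\mathfrak k_x\subset\mathfrak g_{f(x)}$ gives $\mathfrak k\subset\mathfrak g_m$. Since $G_m$ is closed, $K\subset G_m$. Thus $f=u\cdot m$, and $m=g^{-1}f(x)$ is unique.

A second frame is a principal primitive with values in the $G^\circ$-manifold $G^\circ/K$. It therefore equals $u\cdot qK$ for some $q$, and the frame condition forces $q\in N$. ∎

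*Proof of Theorem A(1).* By the two lemmas, frames form a locally constant sheaf, and $\Lambda$ acts simply transitively on its stalks. (Auckly and Kapitanski [1] likewise define holonomy by patching local solutions.) On the universal cover the sheaf is constant, so there is a global frame $u$, unique up to $\Lambda$.

Let deck transformations act on the right. Each one carries $u$ to another frame, so $u(x\cdot c)=u(x)\rho(c)$, and $\rho$ is a homomorphism. The principal primitives on the cover are the maps $u\cdot m$ with $m\in M^K$. Such a map descends to $\Sigma$ exactly when $\rho(c)m=m$ for all $c$, that is, when $m\in M^\Gamma$. ∎

*Proof of Theorem A(2).* Let $f$ be $\alpha$-parallel with $\alpha\in L^p_{\rm loc}$. Maximality forces $\mathfrak k_x=\mathfrak g_{f(x)}$, and this field is parallel by (P1). The map $f$ determines $\alpha\cdot f$, and so it determines $\alpha$ modulo $\mathfrak k_\bullet$. It remains to prove (MC), and we may assume $\alpha=Q\alpha$.

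For smooth $f$, equality of the mixed partial derivatives of the functions $\varphi\circ f$ gives
$$(\partial_i\alpha_j-\partial_j\alpha_i-[\alpha_i,\alpha_j])\cdot f=0,$$
which is (MC). Apply this to the identity map of $M=G/H$. It shows that (MC) holds on $M$ for the field $m\mapsto\mathfrak g_m$ and the smooth form $\theta$ defined by
$$\theta(v)\in\mathfrak g_m^\perp,\qquad\theta(v)\cdot m=v\qquad(v\in T_mM).$$

For general $f$, define pullbacks by using $\alpha\cdot f$ in place of $df$. Then $f^*\theta=\alpha$. Also $f^*d\theta$ is the right side of (MC), which is bounded by $C|\alpha|^2$. We must show that $d(f^*\theta)=f^*d\theta$.

The identity $d(f^*\beta)=f^*d\beta$ holds for $\beta=\varphi\,d\psi$ with $\varphi,\psi\in C_c^\infty(M)$, because $\varphi\circ f$ and $\psi\circ f$ lie in $W^{1,2}_{\rm loc}$. It therefore holds for all compactly supported smooth one-forms.

Take an exhaustion of $M$ by compact sets $M_j$. Take a nonnegative $\psi\in C_c^\infty(G)$ of integral one for left Haar measure, and put
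$$\chi_j(m)=\int_G\psi(g)\,1_{M_j}(g^{-1}m)\,dg .$$
These functions are compactly supported, take values in $[0,1]$, and eventually equal $1$ on any given compact set. Since $\chi_j(am)=\int\psi(ag)1_{M_j}(g^{-1}m)\,dg$, they are smooth and satisfy $|d\chi_j(\xi\cdot m)|\le C|\xi|$ uniformly in $j$ and $m$. In the identity
$$d\big(\chi_j(f)\,\alpha\big)=f^*d\chi_j\wedge\alpha+\chi_j(f)\,f^*d\theta,$$
both terms on the right are bounded by $C|\alpha|^2$. Dominated convergence finishes the proof. ∎

## 5. Proof of Theorem B

Let $W$ be the group of equivariant diffeomorphisms of $M$. Two points lie in the same $W$-orbit exactly when they have the same isotropy group, so $\mathcal C=M^\Gamma/W$. Also $w\circ f_m=f_{wm}$ for $w\in W$.

*Part 1.* These remarks show that $\Phi_\omega$ is well defined. By Theorem A every primitive has the form $lf_m$, so $\Phi_\omega$ is surjective.

*Part 2.* If $\omega$ is maximal, its principal primitives are the maps $f$ with $\delta f=\omega$. Since $\delta(lf)=(\delta f)^l$, a translate $lf_m$ is a principal primitive exactly when $l\in Z$. Thus $Z$ acts on principal primitives. This action commutes with $W$, so it induces an action on $\mathcal C$. A relation $f_{m'}=l\,w\,f_m=lf_{wm}$ forces $l\in Z$. Hence the fibres of $\Phi_\omega$ are the $Z$-orbits.

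For part 3 we use a dimension count of the kind used by Sontag [12].

**Lemma 5.1.** *Let $G$ be connected, and let $r=\dim G+2\dim M+1$. For $(s_1,\dots,s_r)$ outside a meagre subset of $G^r$, the following holds for all $l\in G$ and $m,m'\in M$: if $ls_im=s_im'$ for every $i$, then $G_m=G_{m'}$.*

*Proof.* Suppose first that $lsm=sm'$ for all $s\in G$. Then $m'=lm$, so $sm=m$ is equivalent to $sm'=m'$. Hence $G_m=G_{m'}$.

Otherwise, put $y=(l,m,m')\in Y=G\times M\times M$. The maps $s\mapsto lsm$ and $s\mapsto sm'$ are distinct real-analytic maps on a connected manifold, so they agree to infinite order nowhere. Suppose they agree at $s$. Then, in analytic charts, some $s$-derivative $\psi$ (possibly of order zero) of a component of their difference satisfies
$$\psi(y,s)=0,\qquad d_s\psi(y,s)\ne0 .$$
With countable atlases, only countably many locally defined functions $\psi$ occur.

Every exceptional tuple therefore lies in the projection to $G^r$ of one of countably many sets
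$$\{(y,s_1,\dots,s_r):\ \psi_i(y,s_i)=0,\ d_s\psi_i(y,s_i)\neq0\text{ for all }i\}.$$
Each is a submanifold of $Y\times G^r$ of codimension $r>\dim Y$. Its projection is $\sigma$-compact and has measure zero, so it is meagre. ∎

*Part 3.* By (P1), $\gamma u$ is a frame for $\omega^\gamma$ with the same $\rho$. So $\mathcal C$ is unchanged, and the principal primitives of $\omega^\gamma$ are the maps $\gamma f_m$ with $m\in M^\Gamma$.

Fix a branch of $u$ over a coordinate cube, and choose $r$ disjoint closed balls in the cube. Push Lebesgue measure on the $i$th ball forward by $x\mapsto(x,u(x))$, and choose a point $(x_i,g_iK)$ in the support of the resulting measure. The points $x_i$ are distinct, so the map
$$C^\infty(\Sigma,G)\to G^r,\qquad\gamma\mapsto(\gamma(x_i)g_i)_i,$$
is continuous and open. Openness follows by varying $\gamma$ near each $x_i$ with a bump function. Hence the tuple $s_i=\gamma(x_i)g_i$ satisfies Lemma 5.1 for a residual set of $\gamma$.

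For such $\gamma$, suppose that $\gamma f_{m'}=l\,w\,(\gamma f_m)$. Then
$$l\,\gamma(x)u(x)\cdot wm=\gamma(x)u(x)\cdot m'\quad\text{almost everywhere.}$$
This is a closed condition on $(x,u(x))$, so it holds at each $(x_i,g_iK)$. Lemma 5.1 gives $G_{m'}=G_{wm}=G_m$. Thus $\Phi_{\omega^\gamma}$ is injective. ∎

**Corollary 5.2.** *If $H$ is weakly connected, an admissible maximal form has at most one primitive up to symmetry. For arbitrary $H$ and connected $G$, there is on every $\Sigma$ a smooth map $f\colon\Sigma\to G/H$ with*
$$\mathcal P(\delta f)\cong N_G(H^\circ)/N_G(H).$$

*Proof.* For a maximal form, all members of $\mathcal C$ have identity component $K$. If $H_1$ and $gH_1g^{-1}$ are two members, then $g$ normalises $H_1^\circ$. Under weak connectedness, $g$ then normalises $H_1$. So $\mathcal C$ has at most one element.

For the second statement, let $\omega=(\mathfrak h,0)$ be the logarithmic derivative of the constant map $eH$. Here $\Gamma=H^\circ$ and $\mathcal C\cong N_G(H^\circ)/N_G(H)$. Take $f=\gamma H$ with $\gamma$ as in Theorem B(3). Then $\delta f=\omega^\gamma$. ∎

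For example, take $G=U(k)$ with $k\ge3$, and $H=\mathbb T^k\rtimes S_{k-1}$. We obtain a logarithmic derivative with exactly $k$ primitives up to symmetry. For the real flag manifold $SO(3)/(\mathbb Z_2\times\mathbb Z_2)$ we obtain a three-parameter family.

## 6. Proof of Theorem C

Here $\mathfrak k=\mathfrak h$ and $K=H^\circ$. Let $\mathfrak n$ be the Lie algebra of $N$.

**Lemma 6.1.** *Suppose there are $\xi\in\mathfrak n\setminus\mathfrak h$ and a smooth path $c\colon[0,\infty)\to G^\circ$ such that $\dot c\,c^{-1}$ is bounded and*
$$\mathrm{dist}\big(\mathrm{Ad}_{c(t)}\xi,\ \mathrm{Ad}_{c(t)}\mathfrak h\big)=O(t^{-2})\qquad(t\to\infty).$$
*Then for every $n\ge2$, some maximal $L^2$ form on $\mathbb R^n$ has no primitive.*

*Proof.* Take distinct points $P_1,P_2\in\mathbb R^2$, with polar coordinates $(r_a,\theta_a)$ about $P_a$. On their complement, choose a smooth function $t\ge0$ equal to $(\log(1/r_a))^{1/3}$ near $P_a$. Put $\vartheta=\theta_1+\sqrt2\,\theta_2$.

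The multivalued map $u=c(t)\exp(\vartheta\xi)H^\circ$ into $G^\circ/H^\circ$ has the single-valued logarithmic derivative
$$\mathfrak k_\bullet=\mathrm{Ad}_{c(t)}\mathfrak h,\qquad\alpha=\dot c(t)c(t)^{-1}\,dt+Q\,\mathrm{Ad}_{c(t)}\xi\;d\vartheta .$$
This is a smooth maximal Maurer–Cartan form away from the two points. Near $P_a$ we have
$$|\alpha|\le C\,r_a^{-1}\big(\log(1/r_a)\big)^{-2/3},$$
so $\alpha\in L^2_{\rm loc}(\mathbb R^2)$.

Both defining equations extend across $P_a$. To see this, multiply a test function by a cutoff that vanishes on the disc $B_\epsilon(P_a)$, equals $1$ outside $B_{2\epsilon}(P_a)$, and has gradient at most $C/\epsilon$. In the equation saying that $\mathfrak k_\bullet$ is parallel, the gradient of the cutoff contributes $O(\epsilon)$. In (MC) it contributes at most
$$C\epsilon^{-1}\int_{B_{2\epsilon}}|\alpha|\le C\|\alpha\|_{L^2(B_{2\epsilon})}\longrightarrow0 .$$
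The other terms are integrable and converge. So we have a maximal $L^2$ form on $\mathbb R^2$. Pull it back by the projection $\mathbb R^n\to\mathbb R^2$.

Suppose this form has a primitive, and hence a principal primitive. Apply Theorem A to the smooth form on the complement of the singular set, for which $u$ is a frame on the universal cover. We obtain a point $m\in M$ fixed by $H^\circ$, $\exp(2\pi\xi)$ and $\exp(2\pi\sqrt2\,\xi)$. Since $G_m$ is closed, $\mathfrak g_m\supset\mathfrak h\oplus\mathbb R\xi$. This contradicts $\dim\mathfrak g_m=\dim\mathfrak h$. ∎

*Part 1.* Suppose $\Lambda$ is not of type R. After passing to an inverse if necessary, some $q\in N$ has an eigenvalue of modulus less than one on $\mathfrak n/\mathfrak h$. So there is a $\xi\in\mathfrak n\setminus\mathfrak h$ for which $\mathrm{dist}(\mathrm{Ad}_q^j\xi,\mathfrak h)$ decays exponentially in $j$.

Choose a smooth path $c\colon[0,1]\to G^\circ$ from $e$ to $q$ that is constant near its ends, and extend it by $c(t+1)=c(t)q$. Then $\dot c\,c^{-1}$ is periodic, and the distance in Lemma 6.1 decays exponentially. The lemma gives a form with no primitive. Theorem A gives the other half of the stated equivalence.

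*Part 2.* Let $G$ be the nilpotent group of transformations
$$(x,y)\mapsto(x+a,\ y+P(x))$$
of $M=\mathbb R^2$, where $P$ is a polynomial of degree at most two. All adjoint operators are unipotent, so $\Lambda$ is of type R.

Let $H$ be the isotropy group of the origin. Let $\xi=\partial_y$, which is central, and let $c(t)$ be translation by $t$ in the $x$-direction. Then $\mathrm{Ad}_{c(t)}\mathfrak h=\{P(x)\partial_y:P(t)=0\}$. Modulo this subspace, $\xi$ is congruent to $t^{-2}x^2\partial_y$. So Lemma 6.1 applies.

*Part 3.* Here $\mathfrak k=0$ and $N=\Lambda=G^\circ$. Theorem A and part 1 settle all $p\ge2$.

If $\mathfrak g$ is abelian and $p\ge1$, a flat $\alpha$ is closed. So $\alpha=d\varphi$ with $\varphi\in W^{1,p}_{\rm loc}(\mathbb R^n,\mathfrak g)$, and $\exp\varphi$ is parallel by Lemma 2.1.

Finally, let $\mathfrak g$ be nonabelian and $p<2$. Choose $\xi,\eta$ such that $\exp\xi$ and $\exp\eta$ do not commute. Let $b\colon\mathbb R/2\pi\mathbb Z\to\mathfrak g$ be a smooth parametrisation of the closed polygon with vertices $0,\xi,\xi+\eta,\eta$. Put $\alpha=d(b(\theta))$, where $\theta$ is the polar angle in the first two coordinates.

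Since $p<2$, we have $b(\theta)\in W^{1,p}_{\rm loc}(\mathbb R^n,\mathfrak g)$. Thus $\alpha\in L^p_{\rm loc}$ and $d\alpha=0$ in distributions. Also $[\alpha_i,\alpha_j]=0$ pointwise, so $\alpha$ is flat. Away from the axis $\alpha$ is smooth, and its transport around the axis is
$$\exp(-\eta)\exp(-\xi)\exp\eta\,\exp\xi\ne e .$$
Hence there is no parallel map into $G$. ∎

## References

1. D. Auckly and L. Kapitanski, *Holonomy and Skyrme's model*, Comm. Math. Phys. 240 (2003), 97–122; arXiv:math-ph/0211010.
2. A. D. Blaom, *A characterisation of smooth maps into a homogeneous space*, SIGMA 18 (2022), 029; arXiv:1702.02717.
3. A. D. Blaom, *Lie algebroid invariants for subgeometry*, SIGMA 14 (2018), 062; arXiv:1703.03851.
4. J.-P. Conze and Y. Guivarc'h, *Remarques sur la distalité dans les espaces vectoriels*, C. R. Acad. Sci. Paris Sér. A 278 (1974), 1083–1086.
5. Y. Guivarc'h, *Croissance polynomiale et périodes des fonctions harmoniques*, Bull. Soc. Math. France 101 (1973), 333–379.
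6. J. W. Jenkins, *Growth of connected locally compact groups*, J. Funct. Anal. 12 (1973), 113–127.
7. S. Li and X. Su, *On the fundamental theorem of submanifold theory and isometric immersions with supercritical low regularity*, arXiv:2405.16249.
8. F. Litzinger, *Optimal regularity for two-dimensional Pfaffian systems and the fundamental theorem of surface theory*, J. Geom. Anal. 31 (2021), 2594–2610.
9. S. Mardare, *On Pfaff systems with $L^p$ coefficients in dimension two*, C. R. Math. Acad. Sci. Paris 340 (2005), 879–884.
10. S. Mardare, *On systems of first order linear partial differential equations with $L^p$ coefficients*, Adv. Differential Equations 12 (2007), 301–360.
11. I. Moerdijk and J. Mrčun, *On integrability of infinitesimal actions*, Amer. J. Math. 124 (2002), 567–593; arXiv:math/0006042.
12. E. D. Sontag, *For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification*, J. Nonlinear Sci. 12 (2002), 553–583.
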